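\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inte}{\operatorname{int}}

\title[Density of continuum-wise hyperbolicity]{Continuum-wise hyperbolic homeomorphisms are dense on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every homeomorphism of a closed orientable surface is a uniform limit of continuum-wise hyperbolic homeomorphisms, and hence of cw-expansive homeomorphisms with the shadowing property. The approximations can be taken topologically mixing exactly when the given homeomorphism is chain transitive. This contrasts with the known rigidity theorems, in which an additional finiteness or entropy hypothesis leaves only the Anosov maps of the torus and their quotients on the sphere. In particular, cw-hyperbolic homeomorphisms exist in every genus and every isotopy class, and they need not be transitive.
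\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

On closed surfaces, expansivity and shadowing together are very restrictive: Hiraide \cite{Hi} proved that a homeomorphism with both properties is conjugate to an Anosov automorphism of $\mathbb T^2$. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} showed that, in the absence of wandering points, the conclusion survives if expansivity is weakened to countable expansivity, or to entropy expansivity together with Kato's continuum-wise expansivity (cw-expansivity). Their theorem leaves open what happens under cw-expansivity alone. Definitions are recalled in Section 2.

At least one new system appears, namely the quotient of an Anosov automorphism by $x\mapsto-x$, which acts on the sphere. Achigar, Artigue and Vieitez \cite[Problem 5.6]{AAV} proposed to classify the cw-expansive surface homeomorphisms with the shadowing property. They asked, in particular, whether the torus carries one that is not Anosov and whether the surface of genus two carries any.

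The classification problem led to the notion of \emph{cw-hyperbolicity} \cite{CWH}. Here one requires, besides cw-expansivity, that the local stable continuum of each point meet the local unstable continuum of every nearby point. This implies shadowing, L-shadowing and a spectral decomposition. Arruda, Carvalho and Sarmiento \cite{ACS} studied it on surfaces under the further hypothesis that local stable and unstable continua have finite intersections (cw$_F$-expansivity). Recently Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} completed the classification in that case: the map is conjugate to an Anosov automorphism of $\mathbb T^2$ or to the quotient on $\mathbb S^2$ of a hyperbolic affine map. To our knowledge, no other cw-hyperbolic surface homeomorphism was known.

We show that without the finiteness hypothesis there is no restriction on the genus or on the isotopy class, and not even on the behaviour of the map at any fixed scale. Throughout, $S$ is a closed connected orientable surface.

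\begin{mainthm}\label{thmA}
Every homeomorphism of $S$ is a uniform limit of cw-hyperbolic homeomorphisms that are not cw$_F$-expansive. In particular, the cw-expansive homeomorphisms with the shadowing property are $C^0$-dense in the space of all homeomorphisms of $S$.
\end{mainthm}

This answers affirmatively the two questions of \cite{AAV} quoted above. It also answers Question 1 of \cite{ACS}, which asks for a cw-hyperbolic surface homeomorphism that is not cw$_2$-hyperbolic. Moreover, it gives cw-hyperbolic homeomorphisms with wandering points and arbitrarily many attractors (Example \ref{example}). So the transitivity theorem of Carvalho and Rego \cite{CR}, which assumes isometric holonomies, does not extend to all cw-hyperbolic systems.

The rigidity theorem of \cite{ACCV} concerns maps without wandering points, and one could hope that recurrence restores some rigidity here too. It does not.

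\begin{mainthm}\label{thmB}
For a homeomorphism $F\colon S\to S$ the following are equivalent:
\begin{enumerate}
\item $F$ is chain transitive,
\item $F$ is a uniform limit of topologically mixing cw-hyperbolic homeomorphisms.
\end{enumerate}
\end{mainthm}

This applies to the identity and to every area-preserving homeomorphism. Thus, once entropy expansivity is removed from the theorem of \cite{ACCV}, examples appear in every isotopy class of every closed orientable surface.

The closest earlier density theorem is due to Artigue \cite{Ar}, who proved that cw-expansive homeomorphisms are dense on surfaces. Shadowing is generic \cite{PP}, but cw-expansivity is not, so the two results cannot be combined by a Baire argument. Neither of them gives a local product structure.

Our approximation of $F$ is the shift on the space of sequences $(x_n)_{n\in\Z}$ in a surface $Q$ such that
\begin{equation}\label{orbit}
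\psi(a(x_n))=b(x_{n+1}).
\end{equation}
Here $a,b\colon Q\to S$ are limits of homeomorphisms, $a$ is close to $F\circ b$, and $\psi$ twists strongly inside many small discs. The twist provides hyperbolicity, but there are two obstacles to the product structure. The first is the presence of singularities with three or more prongs. We surround each of them by arbitrarily small collars in which stable and unstable continua are forced to cross. This creates new singularities, so the operation is repeated forever. The second is that leaves turn back, and iteration stretches the turns into long thin fingers. We arrange that the tips of all fingers converge to one countable compact invariant set, whose orbits are also protected by collars.

Several ingredients are classical. The square-tiled surfaces and the twist come from Thurston's construction \cite{Th}, and we solve \eqref{orbit} by contraction as in the anti-integrable limit of Aubry and Abramovici \cite{AA}. Using Brown's theorem to obtain surface homeomorphisms goes back to Barge and Martin \cite{BM}. Infinitely many singularities accumulating on periodic orbits occur in the generalized pseudo-Anosov maps of de Carvalho and Hall \cite{CH}.

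Orientability is needed to make all the twists turn in the same direction, and our argument does not settle the following.

\begin{question}
Is cw-hyperbolicity dense on non-orientable surfaces, or on closed manifolds of higher dimension?
\end{question}

\section{Definitions and Proofs}

Let $f$ be a homeomorphism of a compact metric space $X$. We write $C^s_\eps(x)$ for the connected component of $x$ in
\[
W^s_\eps(x)=\{x'\in X:\ d(f^n(x),f^n(x'))\le\eps\text{ for all }n\ge0\},
\]
and $C^u_\eps(x)$ for the corresponding set for $f^{-1}$. The map $f$ is \emph{cw-expansive} if, for some $\eps>0$, every continuum whose iterates all have diameter at most $\eps$ is a point. It is \emph{cw$_F$-expansive} if moreover, for some $\eps>0$, all the sets $C^s_\eps(x)\cap C^u_\eps(x)$ are finite. It is \emph{cw-hyperbolic} if it is cw-expansive and for every $\eps>0$ there is $\delta>0$ such that
\[
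C^s_\eps(x')\cap C^u_\eps(x'')\ne\emptyset\quad\text{whenever}\quad d(x',x'')<\delta.
\]
A $\delta$-\emph{chain} is a sequence with $d(f(x_n),x_{n+1})<\delta$. \emph{Shadowing} means that for each $\eps>0$ there is $\delta>0$ such that every $\delta$-chain stays $\eps$-close to an orbit. \emph{Chain transitivity} means that any point can be joined to any other by a $\delta$-chain, for every $\delta>0$. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. We use the following known results.

\begin{itemize}
\item[(F1)] Let $f$ be cw-expansive on a non-trivial Peano continuum. For each $\eps>0$, the diameters of $C^s_\eps(x)$ and $C^u_\eps(x)$ have a positive lower bound independent of $x$ (\cite[Theorem 1.6]{K2}, \cite{RH}). For small $\eps$, the diameter of $f^{-n}(C^u_\eps(x))$ tends to zero as $n\to\infty$ \cite[Proposition 2.1]{K1}.
\item[(F2)] A cw-hyperbolic homeomorphism has the shadowing property. Each chain recurrent class is a finite cycle of disjoint compact sets on which the return map is topologically mixing \cite{CWH}.
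\item[(F3)] A near-homeomorphism of closed surfaces has cell-like, hence connected, fibres. Conversely, a proper surjection with cell-like fibres between surfaces without boundary can be approximated by homeomorphisms, with error below any given positive continuous function \cite{La,Si,Yo}.
\item[(F4)] For an inverse sequence of compact metric spaces bonded by near-homeomorphisms, the projections from the limit are near-homeomorphisms \cite{Br,An}.
\end{itemize}

A \emph{flat surface} has charts with transitions $p\mapsto\pm p+\text{const}$, away from finitely many singular points with cone angles in $\pi\Z$. Flat lengths are measured with the maximum norm.

\subsection{A first model}
Fix a homeomorphism $F\colon S\to S$ and $\eps_0>0$.

\begin{lemma}\label{model}
There is a flat structure on $S$ that divides it into horizontal cylinders $\Phi=(\R/\ell_\Phi\Z)\times[0,1]$, called \emph{faces}, with coordinates $(\xi,y)$ and $\ell_\Phi\in\Z$. There are also a flat surface $Q_0$, tiled by unit squares with coordinates $(h,v)$, and Lipschitz near-homeomorphisms $a_0,b_0\colon Q_0\to S$ with the following properties.
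\begin{enumerate}
\item The columns of $Q_0$ correspond bijectively to the faces under $a_0$, and the rows under $b_0$. On a closed column and on a closed row, respectively,
\[
a_0(h,v)=(A(h,v),h),\qquad b_0(h,v)=(B(h,v),v),
\]
with $A$ and $B$ smooth.
\item The non-trivial fibres of $a_0$ are trees of vertical edges, called \emph{twigs}, each containing a singular point. Off these twigs and the singular points, $a_0$ is a diffeomorphism onto an open set. The same holds for $b_0$, with horizontal twigs.
\item Each singular point $z$ of $S$ has a single preimage $z^-$ under $a_0$ and a single preimage $z^+$ under $b_0$. There the respective map is a local homeomorphism and an isometry to first order. The points $z^\pm$ are all distinct. Apart from the points $z$, no point is the image of a vertex under $a_0$ and also of a vertex under $b_0$.
\item Write $\Phi\to\Phi'$ if the row of $\Phi$ and the column of $\Phi'$ share a square. If $F(\Phi)$ meets $\Phi'$, then $\Phi\to\Phi'$. If $\Phi\to\Phi'$, then $F(\Phi)\cup\Phi'$ has diameter less than $\eps_0$ in the original metric of $S$.
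\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the trivalent graph dual to a fine triangulation, with edges of length one. Identify each complementary disc with a cylinder of height one whose bottom lies on $\Theta$ and whose top is folded onto a segment by $\xi\sim-\xi$. Since $S$ is orientable, this is a flat structure. Its singular points are the vertices of $\Theta$ and the ends of the folded segments.

Finitely many points can be moved to prescribed distinct nearby positions by a homeomorphism close to the identity \cite[Lemma 13]{NS}. Hence there is $F'$, whose distance to $F$ tends to zero with the mesh, with two properties. First, every edge of each of the graphs $\Theta$ and $\Theta'=F'^{-1}(\Theta)$ meets two complementary discs of the other. Second, $F'(\inte\Phi)$ meets $\inte\Phi'$ whenever $F(\Phi)$ meets $\Phi'$. Both conditions are open, so we may assume that the graphs cross transversally at finitely many points, none of them a vertex. After adding small wiggles at the crossings, we can assign to each complementary disc of either graph two bigons of $\Theta\cup\Theta'$ contained in it, no bigon being assigned twice.

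Let $\mathcal A$ and $\mathcal B$ be the boundaries of thin regular neighbourhoods of $\Theta$ and $\Theta'$. Together they cut $S$ into discs. Let $Q_0$ be the dual square complex. It has a vertex in each of these discs and a square at each point of $\mathcal A\cap\mathcal B$, with $\mathcal A$ as horizontal midline and $\mathcal B$ as vertical midline. Its rows correspond to the faces $\Phi$ and its columns to the discs $F'^{-1}(\Phi')$. A row and a column share a square exactly when the interiors of the corresponding discs meet. This gives (4) if the mesh is small.

Since every edge of $\Theta$ is crossed, the horizontal edges of $Q_0$ form a subdivided copy of $\Theta$ together with one tree for each face. The bigons in a face are endpoints of its tree. The bottom of a row lies on the copy of $\Theta$, and its top runs around the tree. In each tree take the arc joining the two assigned bigons. The twigs are the subtrees hanging from this arc.

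Define $b_0$ on the horizontal edges by collapsing each twig to its root, sending the arc onto the folded segment, and sending the copy of $\Theta$ onto $\Theta$. On the arcs and on the edges of $\Theta$, use smooth parametrizations that have unit speed near the ends, have all derivatives zero at the roots, and have positive speed elsewhere. On the two sides of a row this gives maps of degree one, with smooth non-decreasing lifts $B_0,B_1$. Let $B_*$ be the linear lift of a map of degree one, and put
\[
B(h,v)=w_0(v)B_0(h)+w_*(v)B_*(h)+w_1(v)B_1(h).
\]
Here the weights are smooth, non-negative and add up to one, $w_*>0$ on $(0,1)$, and $1-w_i$ vanishes to infinite order at $v=i$ for $i=0,1$.

Define $a_0$ in the same way from the vertical edges. The positions of the images of the vertices along the arcs and edges are free, so we can choose them to satisfy the last assertion of (3). The remaining assertions follow from the construction and (F3).
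\end{proof}

Let $k$ be a large common multiple of the numbers $\ell_\Phi$, and define on each face
\[
\psi(\xi,y)=(\xi+ky,y).
\]
This is an affine homeomorphism of $S$ that fixes the top and bottom of every face pointwise. From now on, constants in $O(\cdot)$ are independent of $k$. The letter $\theta$ denotes a number of size $O(1/k)$, which we enlarge finitely many times. We let $L$ be four times a Lipschitz constant of the maps in Lemma \ref{model}. All our constructions are symmetric under reversing time and exchanging $a$ with $b$ and $h$ with $v$, so we often treat only one direction of time.

\subsection{Tame points}
Let $G\subset Q_0$ be the open set of non-singular points that lie on no twig. A \emph{$G$-orbit} is a sequence in $G$ with $\psi a_0(x_n)=b_0(x_{n+1})$, that is, an orbit of the partially defined diffeomorphism $\varphi=b_0^{-1}\psi a_0$. Tangent vectors along a $G$-orbit, and differences between nearby $G$-orbits, satisfy $k|\Delta h_n|\le|\Delta A_n|+|\Delta B_{n+1}|$. Therefore
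\begin{equation}\label{cone}
|\Delta h_n|=|\Delta v_{n+1}|\le\theta\max\{|\Delta v_n|,|\Delta h_{n+1}|\}.
\end{equation}
So $\varphi$ preserves and expands the cone $|\Delta v|\le|\Delta h|$, and $\varphi^{-1}$ does the same with the opposite cone. Periodic $G$-orbits are saddles, with almost horizontal unstable manifolds and almost vertical stable manifolds.

Given a finite union $P$ of periodic $G$-orbits, we call $q\in S$ \emph{forward tame} if $\psi(q)=b_0(x_1)$ for a $G$-orbit $(x_n)_{n\ge1}$ converging to $P$. We call $q$ \emph{backward tame} if $\psi^{-1}(q)=a_0(x_{-1})$ for a $G$-orbit $(x_n)_{n\le-1}$ converging to $P$.

\begin{lemma}\label{tame}
For large $k$ we can choose $P$ and modify $a_0,b_0$, keeping Lemma \ref{model} and at most doubling the Lipschitz constants, so that the following hold.
\begin{enumerate}
\item If $c\in Q_0$ is singular, then $a_0(c)$ is forward tame unless $c$ is some $z^-$, and $b_0(c)$ is backward tame unless $c$ is some $z^+$.
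\item The points whose forward $G$-orbit exists and converges to $P$ are dense in the local unstable manifolds of $P$. The symmetric statement holds for the stable manifolds.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sequence of squares such that the column of each one and the row of the next correspond to the same face. A $G$-orbit through their interiors is described by the heights $y_n=v(x_n)=h(x_{n-1})$. These must satisfy
\begin{equation}\label{heights}
ky_n=B_n(y_{n+1},y_n)-A_{n-1}(y_n,y_{n-1})+m_n\ell_n,\qquad m_n\in\Z,
\end{equation}
where $\ell_n$ is the circumference of the face, and we have fixed real lifts of $A$ and $B$ on each square. Suppose that the numbers $m_n\ell_n/k$ lie in a fixed compact subinterval of $(0,1)$. After division by $k$, the right-hand side is a contraction with constant $O(1/k)$. So there is a unique solution, and $y_n=m_n\ell_n/k+O(1/k)$. Solutions whose data agree from some time on are forward asymptotic.

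Select one square in each row, and for each face an integer $m$ with $m\ell_\Phi/k=1/2+O(1/k)$. Starting from any face, always use the selected square and the selected integer. The resulting data are eventually periodic. Let $P$ consist of the solutions for the finitely many cycles, and of those obtained symmetrically from the columns.

Call a $C^1$ arc in $S$ \emph{steep} if $|d\xi|\le L|dy|$ along it. For each fixed $\lambda>0$ and all large $k$ we have:
\begin{itemize}
\item[$(*)$] A steep arc of height at least $\lambda$, contained in the part $\lambda\le y\le1-\lambda$ of a face, contains a forward tame point for which $y_n=1/2+O(1/k)$ for all $n\ge2$.
\end{itemize}
Indeed, in the equation \eqref{heights} for $n=1$, replace the term $A_0$ by the function $\xi(y_1)$ that describes the arc. Choose $m_1\ell_1/k$ near the middle height of the arc, and use the selected data afterwards.

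(1) Let $q=a_0(c)$. By Lemma \ref{model}(3), $b_0^{-1}(q)$ is a point of $G$ interior to a horizontal edge. The map $\psi$ fixes a short horizontal segment about $q$, and $a_0b_0^{-1}$ sends this segment to a steep arc in the part $0<y<1$ of a face. These arcs do not depend on $k$.

Choose $\rho<1/4$ so that all these arcs, and the symmetric ones, lie in $\rho<y<1-\rho$, and so that the $\rho$-discs about the distinct images of vertices are disjoint. By $(*)$, for large $k$ the segment contains a forward tame point $q'$ within $\rho/10$ of $q$. Compose $a_0$ with a $2$-Lipschitz diffeomorphism that preserves each horizontal line, is supported in the $\rho$-disc about $q$, and takes $q$ to $q'$. Do this for every $q$, and symmetrically for $b_0$. By the choice of $\rho$, these changes affect neither $P$ nor the $G$-orbits just found.

(2) The image under $a_0$ of an arc in a local unstable manifold is steep. If a steep arc has height $\lambda$, its image under $\psi$ has slope $O(1/k)$ and length at least $(k-L)\lambda$. The complement of $b_0(G)$ consists of points and steep arcs, whose number does not depend on $k$. So there are $N$ and $\ell>0$, independent of $k$, such that this complement cuts every arc of slope $O(1/k)$ and length at most $\ell$ into at most $N$ pieces.

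The map $a_0b_0^{-1}$ takes each piece to a steep arc whose height is at least $1/L$ times the length of the piece. We thus pass from height $\lambda$ to height at least $\min\{(k-L)\lambda,\ell\}/(NL)$. For large $k$, finitely many steps lead to height $\ell/(NL)$, and then $(*)$ applies to a subarc.
\end{proof}

At each $p\in P$ choose $C^1$ coordinates $(\tau,\sigma)$ in which a power of $\varphi$ is $(\mu\tau,\nu\sigma)$, with $\mu>1>\nu>0$. Such coordinates exist at every saddle of a $C^2$ surface diffeomorphism \cite{Ha}. By Lemma \ref{tame}(2) we can choose finitely many points $(e,0)$, well inside the chart, whose forward orbits converge to $P$ and such that
\begin{equation}\label{dense}
\text{for each small $t\ne0$, some $\mu^{-m}e$ with $m\ge0$ lies between $t$ and $1.001\,t$.}
\end{equation}
Choose points on the stable axes symmetrically. Let $Y\subset G$ be the union of $P$ and the full orbits of the chosen points. It is compact and consists of finitely many orbits, and the points of $Y\setminus P$ are isolated in it.

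\subsection{A surgery}
Let $c$ be a point of cone angle $n\pi$ in a flat surface $R$; we allow $n=2$. A neighbourhood of $c$ is a union of $2n$ quadrants, each with coordinates $h,v\ge0$. Let $r>0$ be so small that this neighbourhood contains the ball of radius $20r$. A \emph{surgery of radius $r$ at $c$} has two steps.

\emph{Pillows.} In every second quadrant choose points $w$ and $w'$ within $r/10$ of $(9r,11r)$ and $(11r,9r)$, and slit the surface along the segment $ww'$. Take two copies, front and back, of the rectangle with horizontal and vertical sides and diagonal $ww'$. Glue them along their boundaries to form a sphere, the \emph{pillow}. Slit its front along $ww'$ and glue the two slits crosswise by translation. The four corners of the pillow become singular points, two of angle $3\pi$ and two of angle $\pi$.

There are two maps back to $R$, both equal to the identity outside the pillows. The first sends a point of a pillow to the point of $ww'$ with the same coordinate $h$. The second sends it to the point with the same coordinate $v$.

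\emph{Collar.} Choose $t\in[0.9r,r]$ and draw the lines $v=h\pm t$ in the selected quadrants. Followed inwards, each line crosses an adjacent quadrant and becomes one of the two lines of the next selected quadrant. Followed outwards, the two lines of a quadrant pass through the slit into the front of the pillow, and reach its top and right sides. Join their ends by a segment on the back. We obtain a simple closed curve $\Gamma$ around $c$. In flat charts it is locally the graph of a monotone function whose slopes have modulus in $[1/2,2]$.

Parametrize $\Gamma$ by $\R/\Z$, cut along it, and insert the \emph{collar} $Z=\Gamma\times[0,1]$. Again there are two maps back, given on $Z$ by
\begin{equation}\label{collar}
(s,u)\mapsto s\pm3u\qquad\text{and}\qquad(s,u)\mapsto s.
\end{equation}
As flat coordinates on $Z$ take the coordinate $h$ of the first image and the coordinate $v$ of the second. For one choice of the sign, these extend the flat structure across both boundary circles. To see this, write $\Gamma$ locally as $h=\gamma(v)$, and choose the sign so that $h-\gamma(v)$ varies across $Z$ in the same direction as it does across $\Gamma$. This choice is locally constant along $\Gamma$.

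Let $R'$ be the resulting flat surface. It is obtained from $R$ by replacing a disc by a disc. Let $\alpha\colon R'\to R$ be the composition of the first maps of the two steps, and $\beta$ that of the second maps. The \emph{scar} is the union of the slits and the part of $\Gamma$ outside the pillows. It lies within $12r$ of $c$ and does not contain $c$. The following properties are read off from the construction.

\begin{itemize}
\item[(S1)] The maps $\alpha$ and $\beta$ send the inserted part onto the scar and are the identity elsewhere. They are near-homeomorphisms, since in each step the fibres are points or arcs. For every $p\in R$ there is $p'\in R'$ with $\alpha(p')=\beta(p')=p$.
\item[(S2)] Along paths, $|d(h\circ\alpha)|=|dh|$ and $|d(v\circ\alpha)|\le\max\{|dv|,2|dh|\}$.
\item[(S3)] The map $\alpha$ takes non-singular points to non-singular points. Near such a point, either $h\circ\alpha=\pm h+\text{const}$, or $\alpha$ is constant on a vertical segment centred at the point. In the second case its value is the image of a corner.
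\end{itemize}
The map $\beta$ has the symmetric properties. Note that (S2) is preserved under composition. Hence any composition of maps $\alpha$ is $2$-Lipschitz, and so is any composition of maps $\beta$.

\subsection{Infinitely many surgeries}
The \emph{centres} of $Q_0$ are its singular points other than the points $z^+$, together with one point from each orbit in $Y$. We obtain $Q_{j+1}$ from $Q_j$ by a surgery at one centre, with maps $\alpha_{j+1},\beta_{j+1}$. The centres of $Q_{j+1}$ are those of $Q_j$ and the new corners. We order the surgeries so that every centre is treated infinitely often, and let the radii tend to zero. The maps
\[
a_j=a_0\alpha_1\cdots\alpha_j,\qquad b_j=b_0\beta_1\cdots\beta_j
\]
are $L$-Lipschitz. Let $T_j\subset Q_0$ be the compact set onto which the inserted parts are collapsed. We identify $Q_0\setminus T_j$ with the part of $Q_j$ outside the inserted parts.

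A centre $c$ of $Q_j$ is \emph{tame} if $a_j(c)$ is forward tame and $b_j(c)$ is backward tame. The two corresponding $G$-orbits form its \emph{trace} $(c_n)_{n\ne0}$, which does not change in later steps. We also count $c=z^-$ as tame: its trace has $c_1=z^+$ and continues with the $G$-orbit given by $a_0(z^+)$. We maintain the following condition.

\begin{itemize}
\item[$(I_j)$] Every centre of $Q_j$ is tame. The set $T_j$ contains no centre of $Q_0$ and meets no trace. No trace contains a centre, except that a periodic centre lies on its own trace.
\end{itemize}

A point of $Y$ has only one predecessor and one successor under the relation $\psi a_0(x)=b_0(x')$, and both are in $Y$. So the trace of a centre outside $Y$ cannot meet $Y$. Together with Lemma \ref{tame}(1), this gives $(I_0)$.

The next lemma is the main step. It says that the new singularities can be made tame without enlarging $Y$.

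\begin{lemma}\label{step}
Assume $(I_j)$ and let $c$ be a centre of $Q_j$. For every small enough $r$ there is a surgery of radius $r$ at $c$ such that $(I_{j+1})$ holds and, for every new centre $c'$ and every $n\ne0$, the point $c'_n$ is within $2^{-j}$ of $\{c_n\}\cup Y$.
\end{lemma}

\begin{proof}
Fix $N\ge2$ such that $c_N$ lies on the axis $\tau=0$ in the chart of some $p\in P$. Let $\Pi$ be one of the squares of radius $r/10$ in which an endpoint of a slit must be chosen. For $w=(h,v)\in\Pi$, let $w_1=b_0^{-1}\psi a_j(w)$ and $w_{n+1}=\varphi(w_n)$. We claim that, as $r\to0$,
\begin{equation}\label{tau}
\tau(w_N)=\kappa\,(h+O(r/k))+o(r),
\end{equation}
where $\kappa\ne0$ depends on the quadrant but not on $r$.

Suppose first that $c$ is not a point $z^-$. Then $\tau(w_N)$ is a $C^1$ submersion as a function of $a_j(w)$. The kernel of its differential at $a_j(c)$ is the image under $\psi^{-1}b_0$ of the stable direction at $c_1$, so it has slope $O(1/k)$. Since $a_j(w)-a_j(c)=(O(r),\pm h)$, we get \eqref{tau}. If $c=z^-$, Lemma \ref{model}(3) shows that $w_1$ lies in a fixed open quadrant at $z^+$, with coordinates $\big(k(h+O(r/k))+o(r),\,h\big)$. The previous computation at $z^+$ again gives \eqref{tau}.

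By \eqref{dense}, choose $e$ and $m$ such that $\mu^{-m}e/\kappa$ is within $r/50$ of the coordinate $h$ of the midpoint of $\Pi$. Near $(e,0)$, the stable manifold of that point is a graph $\tau=e+\gamma(\sigma)$ with $\gamma(0)=0$. Consider the continuous function
\[
w\longmapsto\mu^m\tau(w_N)-e-\gamma(\nu^m\sigma(w_N)).
\]
As $r\to0$ we have $m\to\infty$, so the last term tends to zero. By \eqref{tau}, the function has opposite signs on the two vertical sides of $\Pi$. At its zeros, $a_j(w)$ is forward tame. Symmetrically, there is a function with opposite signs on the horizontal sides, at whose zeros $b_j(w)$ is backward tame. By the Poincar\'e--Miranda theorem the two functions have a common zero, which we take as the endpoint of the slit. Since $\alpha_{j+1}$ and $\beta_{j+1}$ send corners to endpoints of slits, all new centres are tame.

Each new forward trace first follows the trace of $c$, and then follows the orbit of $(e,0)$ forever. The errors tend to zero uniformly with $r$. This gives the estimate in the statement. It also shows that, for small $r$, the new traces avoid $T_j$ and the singular centres of $Q_0$. Indeed, these are disjoint from the compact set $J$ formed by $Y$ and the old traces. The new traces avoid $Y$, because the endpoints of the slits are not in $Y$.

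It remains to keep the new scar away from all traces. If $c\notin Y$, the image of $c$ in $Q_0$ is a singular centre or a point of $T_j$. It is at positive distance from $J$, so it suffices to take $r$ small.

Let $c\in Y$. We claim that, for small $r$, every point of a trace within $12r$ of $c$ lies on the local stable or unstable manifold of $c$. The finitely many old traces either stay away from $c$ or converge to its orbit, so the claim holds for them. Now consider a new forward trace. While it follows the trace of $c$, it does not return within $12r$ of $c$. This is clear if $c$ is not periodic, and follows from the expansion in \eqref{cone} if $c$ is periodic. If it comes that close while following the orbit of $(e,0)$ for the rest of time, it is on the local stable manifold of $c$. Backward traces are symmetric, and the claim follows.

These two local manifolds are almost vertical and almost horizontal, so they miss the slits. Each of the countably many trace points on them lies on $\Gamma$ for at most one value of $t$. Any other value gives $(I_{j+1})$.
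\end{proof}

The height $y$ in the faces is a continuous function $S\to[0,1]$. On $Q_j$ put $H=y\circ a_j$ and $V=y\circ b_j$. For a continuum $E$, let
\[
\|E\|=\max\{\osc_EH,\osc_EV\},
\]
where $\osc$ is the maximum minus the minimum.

\begin{lemma}\label{osc}
There is $M$, independent of $k$, such that if each radius is chosen small enough, then $a_j(E)$ and $b_j(E)$ have flat diameter at most $M\|E\|$ for every $j$ and every continuum $E\subset Q_j$.
\end{lemma}

\begin{proof}
Suppose that $E$ is covered by $N$ convex polygons, each mapped isometrically by $(H,V)$. Since $E$ is connected, its flat diameter is at most $N\|E\|$. This applies to $Q_0$ with its squares. It also applies to a small cone neighbourhood of a centre after one surgery, with $N$ depending only on the cone angle. The cone angles that occur are bounded independently of $k$ and $j$, so one $N$ serves in all these cases. Put $M_0=LN$.

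Suppose the estimate holds on $Q_j$ with a constant $M_j\ge M_0$. Fix a cone neighbourhood of the next centre on whose quadrants $(H,V)$ is an isometry. We only need to consider continua $E\subset Q_{j+1}$ that meet the newly inserted part. By (S1), both $\|\alpha_{j+1}E\|$ and $\|\beta_{j+1}E\|$ are at most $\|E\|+48r$. If $\|E\|\ge\sqrt r$, the estimate therefore holds with $M_j+2^{-j}$ when $r$ is small. If $\|E\|<\sqrt r$, then $\alpha_{j+1}E$ cannot leave the cone neighbourhood, and the estimate holds with $M_0$. So $M=M_0+2$ works.
\end{proof}

We now pass to the limit. After constructing $Q_j$, choose disjoint closed disc neighbourhoods $D_j(c)$ of its centres, with union $D_j$. Perform the next surgery in the interior of the relevant $D_j(c)$. Identify $Q_{j+1}$ with $Q_j$ by a homeomorphism that is the identity near $c$ and outside $D_j(c)$. In this way all the $Q_j$ become one topological surface $Q$, on which we fix a metric. Using $(I_j)$, choose the discs so small that the following hold.

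\begin{itemize}
\item[(D1)] For $j\ge1$, the set $D_j$ lies in $\inte D_{j-1}$ and misses all collars inserted so far. Its discs have diameter less than $2^{-j}$, and so do their images under $\alpha_i\cdots\alpha_j$ and $\beta_i\cdots\beta_j$ for $i\le j$. The disc of each new corner is sent by $\alpha_j$ and by $\beta_j$ into the $r/10$-neighbourhood of its slit.
\item[(D2)] No trace point $c_n$ with $0<|n|\le j$ lies in $D_j$, unless it is a periodic centre. If $c$ is neither periodic nor some $z^-$, then every point of $D_j(c)$ has its first $j$ successors and predecessors in $G\setminus(T_j\cup D_j)$.
\end{itemize}

By (D1) the limits
\[
\alpha^j=\lim_{i\to\infty}\alpha_{j+1}\cdots\alpha_i,\qquad
\beta^j=\lim_{i\to\infty}\beta_{j+1}\cdots\beta_i
\]
are uniform. They are near-homeomorphisms $Q\to Q_j$ that preserve each $D_j(c)$, fix the centres of $Q_j$, and are the identity outside $D_j$. By (S1) and compactness,
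\begin{equation}\label{common}
\text{for each $p\in Q_j$ there is $\hat p\in Q$ with }\alpha^j(\hat p)=\beta^j(\hat p)=p.
\end{equation}

Define $a=a_j\alpha^j$ and $b=b_j\beta^j$, which do not depend on $j$, and put $H=y\circ a$, $V=y\circ b$. The set $\Sigma=\bigcap_jD_j$ is compact and totally disconnected, and the centres are dense in it. Let $\Sigma^*$ be $\Sigma$ together with the points $z^+$. On $Q\setminus\Sigma^*$ the flat structures stabilize locally and have no singular points. Each point of $Y$ has a single preimage under $\alpha^0$, which is also its only preimage under $\beta^0$. So we may regard $Y$ as a compact subset of $Q$.

From now on, an \emph{orbit} is a finite or infinite sequence in $Q$ satisfying \eqref{orbit}. A point is \emph{plain} if it lies in $G\setminus(T_j\cup D_j)$ for some $j$. Near a plain point, $a$ and $b$ are homeomorphisms onto open sets that have no other preimages. The same is true of $b$ near each $z^+$. We call $x$ \emph{$a$-critical} if $a(x)\in a(\Sigma^*)$, and \emph{$b$-critical} if $b(x)\in b(\Sigma^*)$. Both conditions are closed, and plain points satisfy neither.

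\begin{proposition}\label{limit}
The near-homeomorphisms $a,b\colon Q\to S$ have the following properties.
\begin{enumerate}
\item Near each $x\notin\Sigma^*$ they are $L$-Lipschitz and take non-singular values. Either $y\circ a=\pm h+\mathrm{const}$ in flat charts near $x$, or $a$ \emph{folds} at $x$: it is constant on a vertical segment centred at $x$, and $x$ is $a$-critical. The symmetric statement holds for $b$.
\item For every continuum $E\subset Q$, the sets $a(E)$ and $b(E)$ have flat diameter at most $M\|E\|$. If $\|E\|=0$, then $E$ is a point. Paths in $Q\setminus\Sigma^*$ of small flat length have uniformly small diameter in $Q$.
\item Each $x_0\in\Sigma^*\cup Y$ has a unique past and a unique future. If $x_0\in Y$, they lie in $Y$. If $x_0\in\Sigma^*$ is not a periodic centre, all other entries of its orbit are plain, except that $z^-$ and $z^+$ are consecutive.
\item The entries $x_n$ approach $Y$ as $|n|\to\infty$, uniformly for $x_0\in\Sigma^*$.
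\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from Lemma \ref{model}, (S2) and (S3), since $a=a_j$ outside $D_j$. The estimate in (2) is the limit of Lemma \ref{osc} applied to $\alpha^jE$ and $\beta^jE$. A non-trivial continuum contains a non-trivial subcontinuum inside a chart of $Q\setminus\Sigma^*$, where $(H,V)$ is finite-to-one. So $\|E\|=0$ only for points. By compactness, continua with small $\|E\|$ are small, and this applies to short paths.

Item (3) follows from $(I_j)$ and (D2). Here we use that a point of $\Sigma$ other than the periodic centres and the points $z^-$ lies outside their discs for large $j$.

For (4), fix $i$. By Lemma \ref{step}, every centre $c'$ satisfies $d(c'_n,Y)\le d(c_n,Y)+2^{1-i}$ for all $n\neq0$, for some centre $c$ of $Q_i$. The distances here are measured in $Q_0$. The finitely many traces of centres of $Q_i$ converge to $P$, so (4) holds for the centres. By (3), $x_n$ depends continuously on $x_0\in\Sigma^*$, and the centres are dense in $\Sigma$. Finally, $z^+$ is on the orbit of $z^-$.
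\end{proof}

\subsection{The space of orbits}
Let $X\subset Q^{\Z}$ be the compact space of bi-infinite orbits, with a compatible metric, and let $g\colon X\to X$ be the shift. Since $a$ and $b$ are onto, every finite or one-sided orbit extends to a point of $X$. We first describe charts in the spaces of finite orbits.

\begin{lemma}\label{chart}
Let $x_m,\dots,x_n$ be an orbit in $Q\setminus\Sigma^*$. Suppose that $a$ does not fold at $x_i$ for $i<n$, and that $b$ does not fold at $x_i$ for $i>m$. Then $(v(x_m),h(x_n))$ are local coordinates on the space of nearby orbits. When $h(x_n)$ is kept fixed,
\[
|\Delta v(x_i)|\le\theta^{i-m}|\Delta v(x_m)|,\qquad
|\Delta h(x_i)|\le\theta^{i-m+1}|\Delta v(x_m)|.
\]
The same holds if $x_m$ is a non-singular point of some $Q_j$ and $a_j$ is used in the first relation.
\end{lemma}

\begin{proof}
Use flat charts centred at the given points and at their images. Put $y_m=v(x_m)$ and $y_{n+1}=h(x_n)$. For $m<i\le n$, the relation \eqref{orbit} says that $\pm h(x_{i-1})=\pm v(x_i)=:y_i$ and that $ky_i=\xi(b(x_i))-\xi(a(x_{i-1}))$. As in \eqref{heights}, this is a fixed point equation for a contraction in $y_{m+1},\dots,y_n$, with parameters $y_m,y_{n+1}$. Its solutions satisfy
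\[
|\Delta y_i|\le\theta\max\{|\Delta y_{i-1}|,|\Delta y_{i+1}|\}.
\]
If $\Delta y_{n+1}=0$, descending induction gives $|\Delta y_i|\le\theta|\Delta y_{i-1}|$.
\end{proof}

\begin{proposition}\label{surface}
The space $X$ is homeomorphic to $S$, and $x\mapsto b(x_0)$ is a near-homeomorphism.
\end{proposition}

\begin{proof}
Let $X_{m,n}$ be the space of orbits $x_m,\dots,x_n$. Only finitely many of them contain a periodic centre. We claim that $X_{m,n}$ is locally a surface at every other orbit.

By Proposition \ref{limit}(3), the entries after the first $a$-critical one are plain or equal to some $z^+$. They are locally continuous functions of that entry and impose no condition on it, so we may discard them. Among the remaining entries, those before the last $b$-critical one are plain, and we discard them too. (That entry can be $z^+$ only if it is the first, because $z^-$ is $a$-critical.) What is left is either a single entry, which varies freely in $Q$, or an orbit to which Lemma \ref{chart} applies. This proves the claim.

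We show by induction on $n-m$ that $X_{m,n}$ is a closed surface and that forgetting the first or the last entry is a near-homeomorphism. The fibres of such a projection are homeomorphic to fibres of $a$ or $b$, so they are cell-like. Each of the finitely many exceptional orbits is a whole fibre. Remove these orbits and their images, and apply (F3) with an error that tends to zero at the removed points. The resulting homeomorphisms extend over these points, which completes the induction. Now (F4) applies to $X=\varprojlim X_{-n,n}$.
\end{proof}

For $K\subset X$, let $K_n\subset Q$ denote the set of $n$-th entries. The \emph{open face} is the part $0<y<1$ of a face. Fix $d_0>0$, independent of $k$, with this property: every continuum in an open face whose flat diameter $d$ in $S$ is at most $d_0$ lifts to $\R\times(0,1)$ with $\osc\xi=O(d)$. We say that $K$ is \emph{small at time $n$} if $a(K_n)$ and $b(K_n)$ have flat diameter at most $d_0$.

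\begin{proposition}\label{cwexp}
The shift $g$ is cw-expansive. Moreover, if a continuum $K\subset X$ is small at all times $n\ge0$, then
\begin{equation}\label{stablecone}
\osc_{K_0}H\le\theta\osc_{K_0}V.
\end{equation}
If it is small at all times $n\le0$, the same holds with $H$ and $V$ exchanged.
\end{proposition}

\begin{proof}
Put $o_n=\osc_{K_n}H=\osc_{K_{n+1}}V$, and suppose that $K$ is small at times $n$ and $n+1$. If $o_n>0$, then $a(K_n)$ contains a continuum $E$ in an open face with $\osc_Ey\ge o_n/2$. Also $\psi(E)\subset b(K_{n+1})$. By Proposition \ref{limit}(2), both $\xi$ and $\xi+ky$ have oscillation $O(\max\{o_{n-1},o_n,o_{n+1}\})$ on a lift of $E$. Subtracting, we get
\[
o_n\le\theta\max\{o_{n-1},o_{n+1}\}.
\]
If this holds for all $n\ge0$, then $\sup_{n\ge0}o_n\le\theta o_{-1}$, which gives \eqref{stablecone}. If it holds for all $n\in\Z$, then every $o_n$ vanishes, and $K$ is a point by Proposition \ref{limit}(2).
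\end{proof}

\subsection{The local product structure}
Stable leaves can turn back only at $b$-critical points. We now use the convergence of their pasts to $Y$ to find stable arcs that extend a definite amount in both directions.

Let $\mathcal O$ be the set of forward orbits $(x_n)_{n\ge1}$ with $x_1\notin Y$ and no $b$-critical entry. This set is open in the space of forward orbits. Indeed, consider a convergent sequence of forward orbits with $b$-critical entries at times $n_i$. If a subsequence of $(n_i)$ is bounded, the limit has a $b$-critical entry. If $n_i\to\infty$, the first entry of the limit is in $Y$ by Proposition \ref{limit}(4), since a $b$-critical point has the same past as a point of $\Sigma^*$.

\begin{lemma}\label{arcs}
For each compact $\mathcal K\subset\mathcal O$ there is $\delta>0$ with the following property. Let $(x_n)_{n\ge0}$ be an orbit with $(x_n)_{n\ge1}\in\mathcal K$. Suppose that the closed square of radius $s\le\delta$ about $x_0$ lies in a flat chart of $Q\setminus\Sigma^*$. Then there is a path of orbits $(x_n(t))_{n\ge0}$, $|t|\le s$, equal to the given one at $t=0$, such that
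\begin{enumerate}
\item $v(x_0(t))=v(x_0)+t$ and $h(x_0(t))$ is $\theta$-Lipschitz,
\item $x_n(t)$ is $\theta^n$-Lipschitz for the flat length.
\end{enumerate}
The same holds, with the same $\delta$, if $x_0$ and its square lie in the non-singular part of some $Q_j$ and the first relation is $\psi a_j(x_0)=b(x_1)$.
\end{lemma}

\begin{proof}
Choose $N_0$ and $\delta'$ such that a forward orbit is in $\mathcal O$ whenever its first $N_0$ entries are within $\delta'$ of those of a member of $\mathcal K$. Choose $\delta$ so that paths of flat length at most $\delta$ have diameter at most $\delta'$.

Fix $N\ge N_0$. We first construct the path for the entries $x_0,\dots,x_N$. As long as (1) and (2) hold, $x_0(t)$ stays in the square, and $x_1(t),\dots,x_N(t)$ extend to a member of $\mathcal O$. So these entries are outside $\Sigma^*$, and $b$ does not fold at them. By Proposition \ref{limit}(2), the path extends to the ends of its interval of definition, and the same is true there.

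To continue the path from a given value of $t$, let $n$ be the first index at which $a$ (or $a_j$, at index $0$) folds, or let $n=N$ if there is none. Lemma \ref{chart}, with $h(x_n)$ fixed, moves $x_0,\dots,x_n$ in both directions with the required bounds. If $n<N$, then $a(x_n)$ does not change, so the later entries can be kept fixed. Hence the path extends to all of $[-s,s]$. Finally, let $N\to\infty$ and use the Arzel\`a--Ascoli theorem.
\end{proof}

The \emph{saturation} of a set of forward orbits $(x_n)_{n\ge m}$ is the set of all their extensions to points of $X$. Since $a$ has connected fibres, the saturation of a continuum is a continuum. The same holds for backward orbits.

\begin{proposition}\label{lps}
The shift $g$ is cw-hyperbolic and is not cw$_F$-expansive.
\end{proposition}

\begin{proof}
By compactness, it suffices to prove the following for each $x\in X$: for every $\eps>0$, all $x',x''$ near $x$ satisfy $C^s_\eps(x')\cap C^u_\eps(x'')\ne\emptyset$. This property of $x$ is invariant under $g$. Since $z^+$ is always preceded by the centre $z^-$, there are three cases.

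\smallskip
\emph{Case 1: $x_0$ is a centre $c$.} Take $\eps$ so small that sets of diameter at most $2\eps$ are small at time $0$. Let $\delta$ be the lower bound given by (F1). Choose $N$ so that two orbits are $\eps$-close if they agree at all times $|n|\le N$. Consider a surgery at $c$, performed inside $D_j(c)$, with radius $r$ and collar $Z$. By (D1), later surgeries do not affect $Z$. Put
\[
U=\{x'\in X:\ x'_0\in D_j(c)\}.
\]
The centre $c$ lies on a unique orbit. So if $j$ is large, $\diam g^n(U)<\min\{\eps,\delta\}$ for $|n|\le N$.

Let $x'_0$ and $x''_0$ lie in the disc surrounded by $Z$. The continuum $C^s_\eps(x')$ leaves $U$. Hence it contains a continuum $K\subset U$ through $x'$ such that $K_0$ reaches $\partial D_j(c)$. In turn, $K$ has a subcontinuum whose set $E^s$ of $0$-th entries lies in $Z$ and joins the two boundary circles. The oscillation of $V$ on $Z$ is at most $24r$, and that of $H$ on $\Gamma$ is at least $10r$. By \eqref{stablecone}, the first map in \eqref{collar} does not send $E^s$ onto $\Gamma$. So $E^s$ lifts to $\R\times[0,1]$, and on the lift $s\pm3u$ ranges in an interval of length less than one.

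In the same way $C^u_\eps(x'')$ contains a continuum $K'\subset U$ through $x''$, and $K'_0$ contains a continuum $E^u$ that crosses $Z$. On a lift of $E^u$, the coordinate $s$ ranges in an interval of length less than one. The values of $s$ at the two ends of the lift of $E^s$ differ by more than two. Therefore some integer translate of the lift of $E^u$ separates these ends, and $E^s\cap E^u\ne\emptyset$.

At a common point, join the future of an orbit in $K$ to the past of an orbit in $K'$. The result belongs to the saturation of the forward halves of $K$. By the choice of $N$ and $U$, this saturation is contained in $C^s_{2\eps}(x')$. Symmetrically, the result belongs to $C^u_{2\eps}(x'')$. This settles Case 1.

Taking $x'=x''=x$ and varying the surgery, we find points of $C^s_{2\eps}(x)\cap C^u_{2\eps}(x)$ whose $0$-th entries lie in infinitely many disjoint collars. So $g$ is not cw$_F$-expansive.

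\smallskip
\emph{Case 2: $x_0\in\Sigma$ is not a centre.} All other entries of $x$ are plain and outside $Y$. Let $\mathcal K\subset\mathcal O$ be a compact neighbourhood of $(x_n)_{n\ge1}$, and choose one symmetrically for the past. Let $c^j$ be the centre with $x_0\in D_j(c^j)$. Since $x_0$ is not a centre, $c^{j+1}\ne c^j$ for infinitely many $j$. Take such a $j$, very large. Then $c^{j+1}$ is a corner created by a surgery at $c^j$, of very small radius $r$.

For $x',x''$ near $x$, condition (D1) puts $\alpha^j(x'_0)$ and $\beta^j(x''_0)$ in the square $[8.8r,11.2r]^2$ of one quadrant of $Q_j$ at $c^j$. Apply Lemma \ref{arcs} with $s=4r$ to $(\alpha^j(x'_0),x'_1,x'_2,\dots)$. Apply its symmetric version to $(\dots,x''_{-1},\beta^j(x''_0))$. The $0$-th entries of the two paths are an almost vertical arc and an almost horizontal arc that cross the square. They meet at some $p\in Q_j$.

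Let $K$ be the set of $\bar x\in X$ such that $(\alpha^j(\bar x_0),\bar x_1,\dots)$ lies on the first path. It contains $x'$, and it is a continuum because $\alpha^j$ and $a$ have connected fibres. Its entries of positive index vary along paths of length at most $8r$. Its $0$-th entries lie in $D_j(c^j)$, which shrinks to $x_0$ as $j\to\infty$, and $x_0$ has a unique past. Hence $K\subset C^s_\eps(x')$ if $j$ is large. The second path gives in the same way a continuum $K'\subset C^u_\eps(x'')$.

Take $\hat p$ as in \eqref{common}. Give it the future of $p$ on the first path and the past of $p$ on the second. This orbit belongs to $K\cap K'$.

\smallskip
\emph{Case 3: no entry of $x$ lies in $\Sigma^*$.} Then no entry lies in $Y$, because every orbit in $Y$ contains a centre. All entries after an $a$-critical one are plain, and so are all entries before a $b$-critical one. Thus there is at most one $b$-critical time $m$ and at most one $a$-critical time $n$, and $m\le n$ if both exist. If there is no $b$-critical time, choose $m$ very negative. If there is no $a$-critical time, choose $n$ very large.

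Lemma \ref{chart} gives coordinates $(v(x_m),h(x_n))$ on $X_{m,n}$ near $x$. Since $(x_i)_{i>m}\in\mathcal O$, Lemma \ref{arcs} applies from time $m$, with one small $s$ for all $x'$ near $x$. In our coordinates, the path through $x'$ is a $\theta$-Lipschitz graph over an interval of radius $s$ in the first coordinate. Symmetrically, there is a path of backward orbits $(x''_i(t))_{i\le n}$ that gives such a graph over the second coordinate. If $x'$ and $x''$ are close enough to $x$, the two graphs meet. So the saturations of the two paths meet.

On the first saturation, the entries of index at least $m$ vary along paths of length at most $2s$. If $m$ was chosen very negative, the earlier entries have a negligible effect on the diameters of its forward iterates. Otherwise $x_m$ is $b$-critical and has a unique past, so any fixed number of earlier entries vary little when $s$ is small and $x'$ is near $x$. In both situations the saturation lies in $C^s_\eps(x')$. Symmetrically, the second lies in $C^u_\eps(x'')$.
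\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
The twist preserves each face. So Lemma \ref{model}(4) gives $d(\psi a_0(p),Fb_0(p))<\eps_0$ for every $p\in Q_0$, where $d$ is the original metric. For $x\in X$, the points $\alpha^0(x_0)$ and $\beta^0(x_0)$ are equal or lie in the same disc of $D_0$. Choosing these discs small, we get
\[
d\big(b(x_1),F(b(x_0))\big)<2\eps_0\quad\text{for all }x\in X.
\]
By Proposition \ref{surface} there is a homeomorphism $\pi\colon X\to S$ so close to $x\mapsto b(x_0)$ that $f=\pi g\pi^{-1}$ is $3\eps_0$-close to $F$. By Proposition \ref{lps}, $f$ is cw-hyperbolic and not cw$_F$-expansive. It has the shadowing property by (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Chain transitivity passes to uniform limits, so (2) implies (1).

Assume (1). If a non-empty union $W$ of faces is closed under the relation $\to$, then $F(W)\subset\inte W$ by Lemma \ref{model}(4), and so $W=S$. Hence the graph of $\to$ is strongly connected. We show that $g$ is chain transitive when $k$ is large and the discs of $D_0$ are small. As $X$ is connected, (F2) then shows that $g$ is topologically mixing, and the previous proof gives (2).

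Suppose that $g$ is not chain transitive. Then there is a non-empty open set $U\ne X$ with $g(\overline U)\subset U$. Consider the attractor and the repeller
\[
\Lambda=\bigcap_{n\ge0}g^n(U),\qquad\Lambda'=\bigcap_{n\ge0}g^{-n}(X\setminus U).
\]
They are disjoint, compact and non-empty. Every orbit backward asymptotic to $\Lambda$ lies in $\Lambda$, and every orbit forward asymptotic to $\Lambda'$ lies in $\Lambda'$.

By (F1), $\Lambda$ contains a non-trivial continuum $K$ that is small at all times $n\le0$. By the proof of Proposition \ref{cwexp}, there is a first later time at which it is not small. Shift that time to $0$ and pass to a subcontinuum. We may then assume that $K$ is small at all times $n\le0$ and that $a(K_0)$ or $b(K_0)$ has diameter exactly $d_0$. Propositions \ref{limit}(2) and \ref{cwexp} give $\osc_{K_0}H\ge d_0/M$.

Call a continuum in an open face \emph{upright} if $\osc y\ge\min\{d_0/(2M),1/5\}$ on it and it has a lift on which $\osc\xi$ is at most a large constant, fixed independently of $k$. We have shown that $a(\Lambda_0)$ contains an upright continuum $E$ in some face $\Phi$.

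Let $\Phi\to\Phi'$. For large $k$, the continuum $b_0^{-1}\psi(E)$ winds several times around the row of $\Phi$. So it contains a continuum $E'$, inside a square shared with the column of $\Phi'$, on which $h$ has range $[1/4,3/4]$. Each point of the continuum $(\beta^0)^{-1}(E')$ can be given the past of an orbit in $\Lambda$, and hence belongs to $\Lambda_0$. The image of this continuum under $\alpha^0$ is close to $E'$, because the discs of $D_0$ are small. Thus its image under $a$ is upright in $\Phi'$, and its heights cover $[1/3,2/3]$.

By strong connectedness, $a(\Lambda_0)$ contains such a continuum in every face. Symmetrically, $b(\Lambda'_0)$ contains an upright continuum $E''$ in some face, and we can take its range of heights to be $[2/5,3/5]$. Then $\psi^{-1}(E'')$ winds many times around that face, so it meets $a(\Lambda_0)$. Joining a past in $\Lambda$ to a future in $\Lambda'$ at a common point, we obtain an orbit in $\Lambda\cap\Lambda'$. This is a contradiction.
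\end{proof}

We finish with the non-transitive examples announced in the introduction.

\begin{example}\label{example}
Given $S$ and $N\ge1$, choose disjoint closed discs $U_1,\dots,U_N\subset S$ and a homeomorphism $F$ with $F(U_i)\subset\inte U_i$ for each $i$. These inclusions persist under small perturbations. By Theorem \ref{thmA}, they hold for some cw-hyperbolic homeomorphism $f$. Each $U_i$ contains an attractor of $f$, and the points of $\inte U_i\setminus f(U_i)$ are wandering. So $\Omega(f)\ne S$, and $f$ has at least $N+1$ chain recurrent classes. The number of classes in the spectral decomposition of \cite{CWH} is therefore unbounded on every closed orientable surface, including the sphere and the torus.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAV} M. Achigar, A. Artigue and J. Vieitez, \emph{New cw-expansive homeomorphisms of surfaces}, Ann. Fac. Sci. Toulouse Math. \textbf{29} (2020), 221--246; arXiv:1706.08011.

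\bibitem{An} F. D. Ancel, \emph{An alternative proof of M. Brown's theorem on inverse sequences of near homeomorphisms}, Geometric Topology and Shape Theory, Lecture Notes in Math. 1283, Springer, 1987, 1--2.

\bibitem{ACOS} R. Arruda, B. Carvalho, P. Oprocha and A. Sarmiento, \emph{Continuum-wise hyperbolicity is exactly the pseudo-Anosov dynamics with spine singularities}, arXiv:2606.11943.

\bibitem{ACS} R. Arruda, B. Carvalho and A. Sarmiento, \emph{Continuum-wise hyperbolic homeomorphisms on surfaces}, Discrete Contin. Dyn. Syst. \textbf{44} (2024), 768--790.

\bibitem{Ar} A. Artigue, \emph{Generic surface homeomorphisms are almost continuum-wise expansive}, arXiv:2504.00168.

\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, arXiv:1906.08831.

\bibitem{CWH} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Continuum-wise hyperbolicity}, J. Differential Equations \textbf{378} (2024), 512--538; arXiv:2011.08147.

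\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D \textbf{43} (1990), 199--219.

\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

\bibitem{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

\bibitem{CR} B. Carvalho and E. Rego, \emph{Stable/unstable holonomies, density of periodic points, and transitivity for continuum-wise hyperbolic homeomorphisms}, arXiv:2306.00524.

\bibitem{CH} A. de Carvalho and T. Hall, \emph{Unimodal generalized pseudo-Anosov maps}, Geom. Topol. \textbf{8} (2004), 1127--1188.

\bibitem{Ha} P. Hartman, \emph{On local homeomorphisms of Euclidean spaces}, Bol. Soc. Mat. Mexicana \textbf{5} (1960), 220--241.

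\bibitem{Hi} K. Hiraide, \emph{Expansive homeomorphisms with the pseudo-orbit tracing property on compact surfaces}, J. Math. Soc. Japan \textbf{40} (1988), 123--137.

\bibitem{K1} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem{K2} H. Kato, \emph{Concerning continuum-wise fully expansive homeomorphisms of continua}, Topology Appl. \textbf{53} (1993), 239--258.

\bibitem{La} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. \textbf{83} (1977), 495--552.

\bibitem{NS} Z. Nitecki and M. Shub, \emph{Filtrations, decompositions, and explosions}, Amer. J. Math. \textbf{97} (1975), 1029--1047.

\bibitem{PP} S. Yu. Pilyugin and O. B. Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. \textbf{97} (1999), 253--266.

\bibitem{RH} J. Rodriguez Hertz, \emph{There are no stable points for continuum-wise expansive homeomorphisms}, arXiv:math/0208102.

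\bibitem{Si} L. C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology \textbf{11} (1972), 271--294.

\bibitem{Th} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem{Yo} J. W. T. Youngs, \emph{Homeomorphic approximations to monotone mappings}, Duke Math. J. \textbf{15} (1948), 87--94.

\end{thebibliography}

\end{document}
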